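\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}

\begin{document}
\title{On the matching number and chromatic index\\ of regular linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For every fixed $k\ge 4$ we construct $D$-regular linear $k$-uniform hypergraphs on $n$ vertices in which every matching misses $\Omega\brac{(n/D)(\log D)^{k-3}}$ vertices, improving the previous lower bound of $\Omega(n/D)$. It follows that Vizing's theorem does not extend to linear $k$-uniform hypergraphs, even with an additive constant depending on $k$.
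\end{abstract}

\section{Introduction}
A $k$-graph is a $k$-uniform hypergraph, and it is \emph{linear} if any two edges share at most one vertex. We write $u(H)$ for the number of vertices missed by a maximum matching of $H$, and $\chi'(H)$ for its chromatic index. Vizing \cite{Viz} showed that a graph of maximum degree $D$ has $\chi'\le D+1$. In particular, a $D$-regular graph on $n$ vertices has $u\le n/(D+1)$.

The search for analogues with $k\ge3$ goes back to R\"odl's nibble \cite{R}. Work of Frankl and R\"odl \cite{FR} and of Pippenger (see \cite{PS}) gives $u(H)=o(n)$ for $D$-regular linear $k$-graphs as $D\to\infty$. Alon, Kim and Spencer \cite{AKS} sharpened this to $O(nD^{-1/(k-1)})$, with an extra logarithmic factor when $k=3$, and asked whether their bound is tight. Kang, K\"uhn, Methuku and Osthus \cite{KKMO} improved the exponent slightly for $k\ge4$ when $D$ is not too small in terms of $n$. For larger codegrees see Kostochka and R\"odl \cite{KR}, Vu \cite{Vu} and Gould and Kelly \cite{GK}. Turning to colorings, Pippenger and Spencer \cite{PS} and Kahn \cite{K} showed that $\chi'(H)=(1+o(1))D$. Molloy and Reed \cite{MR} reduced the error term to $O(D^{1-1/k}\log^4D)$, and there is a further improvement in \cite{KKMO}.

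Lower bounds have lagged behind. The best one recorded in the survey of Kang, Kelly, K\"uhn, Methuku and Osthus \cite[Section 2.2]{KKKMO} is $u(H)=\Omega(n/D)$. It comes from disjoint copies of a Steiner system whose order is not divisible by $k$, and it has the same order as the bound for graphs. For the central examples with $k=3$, namely Steiner triple systems and Latin squares, this order is correct. Keevash, Pokrovskiy, Sudakov and Yepremyan \cite{KPSY} showed that $u=O(\log n/\log\log n)$ for both, and Montgomery \cite{M} reduced this to a constant in his work on the conjectures of Brouwer and of Ryser, Brualdi and Stein. This leaves the question of whether linear $k$-graphs always satisfy $\chi'(H)\le D+O(1)$, as graphs do, or at least $u(H)=O(n/D)$ when they are regular. The problem of extending Vizing's theorem to $k\ge 3$ is noted as open in \cite{KKMO}. We show that both bounds fail for every $k\ge4$:

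\begin{theorem}\label{thm:main}
For every fixed $k\ge4$ there exist $c=c(k)>0$ and $D_0=D_0(k)$ such that the following hold for all $D\ge D_0$.
\begin{enumerate}[(a)]
\item If $k$ divides $D$, then there is a $D$-regular linear $k$-graph $H$ on fewer than $kD$ vertices with
\[
u(H)\ge c(\log D)^{k-3}.
\]
\item There is a linear $k$-graph $H$ of maximum degree $D$ with
\[
\chi'(H)\ge D+c(\log D)^{k-3}.
\]
\end{enumerate}
\end{theorem}

Disjoint copies of the hypergraph in (a) give $u(H)=\Omega\brac{(n/D)(\log D)^{k-3}}$ with $n$ as large as we like. The same loss occurs for $k$-partite hypergraphs, where for $k=2$ K\"onig's theorem gives a perfect matching.

\begin{theorem}\label{thm:partite}
Fix $k\ge4$ and a prime power $q\ge k$. If $D$ is a sufficiently large power of $q$, then there is a $D$-regular linear $k$-partite $k$-graph $H$ with fewer than $kD$ vertices in each part and $u(H)=\Omega\brac{(\log D)^{k-3}}$.
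\end{theorem}

Theorem \ref{thm:main} comes from a general principle. A regular linear hypergraph whose incidence matrix has a large kernel modulo $p$ can be converted into one with no nearly perfect matching, even if it has a perfect matching itself.

\begin{theorem}\label{thm:transfer}
Fix $k\ge3$ and a prime $p$ dividing $k$, and let $C=3k^4(k!+2k)^2$. Let $G$ be a $t$-regular linear $k$-graph on $N$ vertices, $t\ge 1$, whose incidence matrix has rank $N-K$ over $\F_p$. Then for every multiple $D$ of $k$ with $D\ge Ct^3$ there is a $D$-regular linear $k$-graph $H$ on fewer than $ND/t$ vertices with
\[
u(H)\ge\frac{K}{\log_2(N+1)}.
\]
\end{theorem}

\section{Preliminaries}

\subsection{Tools}
The three lemmas in this section are standard, and we include their short proofs. Call a map $\phi$ from $V(H)$ to a vector space a \emph{zero-sum labeling} if $\sum_{v\in e}\phi(v)=0$ for every edge $e$. The first lemma is the argument that rules out transversals in certain group tables, see Paige \cite{P}. Obstructions of this type are the divisibility barriers of Keevash and Mycroft \cite{KM}.

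\begin{lemma}\label{lem:sum}
If $\phi$ is a zero-sum labeling of $H$, then $\sum_{v\in V(H)}\phi(v)$ is a sum of $u(H)$ labels.
\end{lemma}
\begin{proof}
The vertices covered by a maximum matching contribute zero to the sum.
\end{proof}

Next we have the sphere-covering bound of coding theory. Alrabiah and Guruswami \cite{AG} use it in the opposite direction, to bound the dimension of a locally correctable code by the covering radius of its dual.

\begin{lemma}\label{lem:count}
Let $\Lambda$ and $\Sigma$ be nonempty finite sets of vectors with $|\Lambda|\le L$. Then some $\sigma\in\Sigma$ is not a sum of fewer than $\log_2|\Sigma|/\log_2(L+1)$ members of $\Lambda$, even if repetitions are allowed.
\end{lemma}
\begin{proof}
Let $s$ be the largest integer smaller than this ratio. We may assume that $s\ge0$. The number of sums of at most $s$ members of $\Lambda$ is at most $(L+1)^s<|\Sigma|$.
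\end{proof}

Finally we need the identity behind the local correction of Reed--Muller codes (see, e.g., \cite{Y}). For $m\ge k-2$ define
\begin{equation}\label{eq:psi}
\psi:\F_q^m\to\F_q^{\binom{m}{k-2}},\qquad \psi(x)=\Big(\prod_{i\in I}x_i\Big)_{I\subseteq[m],\ |I|=k-2}.
\end{equation}
Let $B\subseteq\F_q^m$ be the set of $0/1$ vectors with exactly $k-2$ ones. Then $\psi$ maps $B$ bijectively to the standard basis.

\begin{lemma}\label{lem:line}
Let $a_0,\ldots,a_{k-1}\in\F_q$ be distinct, let $P(X)=\prod_j(X-a_j)$ and let $c_j=1/P'(a_j)$. Then for all $x,y\in\F_q^m$ we have
\[
\sum_{j=0}^{k-1}c_j\,\psi(x+a_jy)=0.
\]
\end{lemma}
\begin{proof}
Each coordinate of $\psi(x+Xy)$ is a polynomial $g(X)$ of degree at most $k-2$. Lagrange interpolation gives $g(X)=\sum_jc_jg(a_j)P(X)/(X-a_j)$. Now compare the coefficients of $X^{k-1}$.
\end{proof}

\section{Proof}

We begin with an outline. We take a regular linear hypergraph with a zero-sum labeling of large dimension, and we delete a few vertices so that the remaining labels add up to a vector that is not a sum of few labels. By Lemma \ref{lem:sum} every matching now misses many vertices. This proves nothing yet, because the deletion has made the degrees unequal, and the point is to restore exact regularity using only edges whose labels sum to zero. Subsection \ref{sec:degrees} provides the tool for this repair. We prove Theorem \ref{thm:transfer} in Subsection \ref{sec:transfer} and deduce Theorem \ref{thm:main} in Subsection \ref{sec:main}. Theorem \ref{thm:partite} uses a different, explicit repair, which is given in Subsection \ref{sec:partite}. Subsection \ref{sec:steiner} contains two consequences concerning Steiner systems.

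Constants hidden by asymptotic notation may depend on $k$ and $q$, but on nothing else.

\subsection{Linear hypergraphs with prescribed degrees}\label{sec:degrees}

The following lemma is proved by a switching argument.

\begin{lemma}\label{lem:degrees}
Let $\Delta\ge1$ be an integer and let $X$ be a set with $|X|\ge2k^4\Delta^2$. Let $\delta:X\to\set{1,\ldots,\Delta}$ be such that $k$ divides $\sum_{x\in X}\delta(x)$. Then there is a linear $k$-graph on $X$ in which each $x$ has degree $\delta(x)$.
\end{lemma}
\begin{proof}
Among the linear $k$-graphs on $X$ with $\deg(x)\le\delta(x)$ for all $x$, let $F$ have the most edges. Put $Y=\set{x:\deg_F(x)<\delta(x)}$ and suppose that $Y\ne\emptyset$. For $W\subseteq X$ let $\Gamma(W)$ be the union of $W$ and all edges of $F$ that meet $W$. Then $|\Gamma(W)|\le k\Delta|W|$.

If $|Y|>k(k-1)\Delta$, then we can greedily pick $k$ vertices of $Y$, no two in a common edge, and add them to $F$ as a new edge. Hence $|Y|<k^2\Delta$.

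The sum $\sum_x(\delta(x)-\deg_F(x))$ is a positive multiple of $k$. So there is a list $x_1,\ldots,x_k$ of vertices of $Y$, not necessarily distinct, in which each $x$ appears at most $\delta(x)-\deg_F(x)$ times. We choose edges $e_1,\ldots,e_{k-1}$ of $F$ in turn. Given $e_1,\ldots,e_{i-1}$, let
\[
W_i=\set{x_1,\ldots,x_k}\cup e_1\cup\cdots\cup e_{i-1}.
\]
We have $|W_i|\le k^2$, and so
\[
|Y\cup\Gamma(\Gamma(W_i))|<k^2\Delta+k^4\Delta^2\le|X|.
\]
Take a vertex $z$ outside this set. It has degree $\delta(z)\ge1$, and we let $e_i$ be any edge containing it. Then $e_i\cap\Gamma(W_i)=\emptyset$.

Write $e_i=\set{z_{i,1},\ldots,z_{i,k}}$, and replace $e_1,\ldots,e_{k-1}$ by the $k$ sets
\[
f_j=\set{x_j,z_{1,j},\ldots,z_{k-1,j}},\qquad 1\le j\le k.
\]
Each $f_j$ consists of $k$ distinct vertices, no two of which lie in a common edge of $F$. For $j\ne j'$ we have $f_j\cap f_{j'}\subseteq\set{x_j}$. So the new hypergraph is linear. The degree of each vertex has risen by the number of its appearances in the list $x_1,\ldots,x_k$, so it is still at most $\delta$. We have gained an edge, which contradicts the choice of $F$.
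\end{proof}

\subsection{From a large kernel to a small matching}\label{sec:transfer}

Here we prove Theorem \ref{thm:transfer}. Let $f_1,\ldots,f_K$ be a basis for the space of functions $V(G)\to\F_p$ that sum to zero on every edge, and put
\[
\phi(v)=(f_1(v),\ldots,f_K(v))\in\F_p^K.
\]
This is a zero-sum labeling of $G$. Its labels span $\F_p^K$, because the $f_i$ are linearly independent.

\subsubsection{Blowing up $G$}
Let $A$ be the largest integer with $A\equiv1\pmod{k!}$ and $tA<D$. Then
\begin{equation}\label{eq:A}
1\le D-tA\le t\cdot k!.
\end{equation}
Replace each vertex $v$ of $G$ by the \emph{class} $\set{v}\times\Z_A$, and give every vertex of this class the label $\phi(v)$. For each edge $e$ of $G$ fix an ordering $v_0,\ldots,v_{k-1}$ of its vertices, and take as edges the $A^2$ sets
\[
\set{(v_j,\,x+jy):0\le j\le k-1},\qquad x,y\in\Z_A.
\]
We call these the \emph{blocks over $e$}. The numbers $1,\ldots,k-1$ are invertible modulo $A$, so any two vertices from different classes of $e$ lie in exactly one block over $e$. Each vertex in a class of $e$ lies in exactly $A$ blocks over $e$. Since $G$ is linear, blocks over different edges share at most one vertex. Thus the blocks form a $tA$-regular linear $k$-graph, and its labeling is zero-sum.

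\subsubsection{Deleting vertices}
For $T\subseteq V(G)$, deleting the vertices $(v,0)$ with $v\in T$ leaves a set of vertices whose labels add up to
\[
\sigma_T=A\sum_{v\in V(G)}\phi(v)-\sum_{v\in T}\phi(v).
\]
Choose $K$ vertices of $G$ whose labels form a basis of $\F_p^K$. As $T$ runs over the subsets of these vertices, $\sigma_T$ takes $2^K$ different values. There are at most $N$ labels. By Lemma \ref{lem:count} we can therefore fix $T$ so that
\begin{equation}\label{eq:far}
\sigma_T\text{ is not a sum of fewer than }\frac{K}{\log_2(N+1)}\text{ labels.}
\end{equation}
Delete the vertices $(v,0)$, $v\in T$, and all blocks that contain one of them. Let $X_v$ be what remains of the class of $v$, so that $|X_v|\ge A-1$.

For each edge $e$ of $G$ we then discard at most $k-1$ further blocks over $e$, so that the number $b_e$ of remaining blocks over $e$ is divisible by $k$. Call the resulting hypergraph $H_0$.

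\subsubsection{Restoring regularity}
For a vertex $x$ of $H_0$ let $\delta(x)=D-\deg_{H_0}(x)$. Suppose that $x\in X_v$ and that $e$ is an edge of $G$ containing $v$. At most $k-1$ of the blocks over $e$ through $x$ contained a deleted vertex, since there is at most one such block for each of the other classes of $e$. At most $k-1$ more were discarded. Hence $tA-2kt\le\deg_{H_0}(x)\le tA$, and \eqref{eq:A} gives
\[
1\le\delta(x)\le\Delta:=t(k!+2k).
\]
Every block over an edge containing $v$ has exactly one vertex in $X_v$. So
\[
\sum_{x\in X_v}\delta(x)=D|X_v|-\sum_{e\ni v}b_e\equiv0\pmod k.
\]
Also, by \eqref{eq:A} and the assumption $D\ge Ct^3$,
\[
|X_v|\ge\frac Dt-k!-1\ge3k^4\Delta^2-k!-1\ge2k^4\Delta^2.
\]
Lemma \ref{lem:degrees} now gives a linear $k$-graph $F_v$ on $X_v$ with degrees $\delta(x)$. Let $H$ be the union of $H_0$ and all the $F_v$.

By construction $H$ is $D$-regular, and it has at most $NA<ND/t$ vertices. It is linear, because the sets $X_v$ are disjoint and a block meets each of them at most once. The labels on an edge of $F_v$ add up to $k\phi(v)$, which is zero because $p$ divides $k$. So the labeling of $H$ is zero-sum, and its total is $\sigma_T$. Lemma \ref{lem:sum} and \eqref{eq:far} give $u(H)\ge K/\log_2(N+1)$, which proves Theorem \ref{thm:transfer}.

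\subsection{Lower bounds for every uniformity}\label{sec:main}

We now prove Theorem \ref{thm:main}. Let $p$ be a prime dividing $k$. Then $p$ is coprime to $k-1$, so we can fix a power $q$ of $p$ with $q\equiv1\pmod{k-1}$. The polynomial $P(X)=X^k-X$ has $k$ distinct roots $a_0,\ldots,a_{k-1}$ in $\F_q$, namely zero and the $(k-1)$th roots of unity. Moreover $P'(X)=kX^{k-1}-1=-1$. All the coefficients $c_j$ in Lemma \ref{lem:line} are therefore equal, and
\begin{equation}\label{eq:ones}
\sum_{j=0}^{k-1}\psi(x+a_jy)=0\qquad\text{for all }x,y\in\F_q^m.
\end{equation}

Let $G$ have vertex set $\set{0,\ldots,k-1}\times\F_q^m$ and edges
\[
\set{(j,\,x+a_jy):0\le j\le k-1},\qquad x,y\in\F_q^m.
\]
Two vertices with different first coordinates determine $x$ and $y$. So $G$ is linear and $t$-regular with $t=q^m$, and it has $N=kq^m$ vertices. By \eqref{eq:ones}, each coordinate of the map $(j,x)\mapsto\psi(x)$ sums to zero on every edge. These $\binom{m}{k-2}$ functions are linearly independent over $\F_q$, as we see by evaluating them on $\set{0}\times B$. The incidence matrix has the same rank over $\F_q$ as over $\F_p$, and so in the notation of Theorem \ref{thm:transfer} we have $K\ge\binom{m}{k-2}$.

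Given a large multiple $D$ of $k$, let $m$ be the largest integer with $Cq^{3m}\le D$. Then $m=\Theta(\log D)$. Theorem \ref{thm:transfer} gives a $D$-regular linear $k$-graph $H$ on fewer than $ND/t=kD$ vertices with
\[
u(H)\ge\frac{\binom{m}{k-2}}{\log_2(kq^m+1)}=\Omega(m^{k-3})=\Omega\brac{(\log D)^{k-3}}.
\]
This proves (a).

For (b), let $D$ be any large integer and put $D'=k\lfloor D/k\rfloor$. Let $H'$ be the $D'$-regular hypergraph from (a), with $n<kD'$ vertices and $u=u(H')$. It has $nD'/k$ edges, and a color class contains at most $(n-u)/k$ of them. Hence
\[
\chi'(H')\ge\frac{nD'}{n-u}\ge D'+\frac{D'u}{n}\ge D-k+\frac uk=D+\Omega\brac{(\log D)^{k-3}},
\]
where the last step uses $k\ge4$. To make the maximum degree exactly $D$, add a new component consisting of $D$ edges that share one vertex and are otherwise disjoint. Taking $c$ small enough to serve for both parts, we obtain Theorem \ref{thm:main}.

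\subsection{A partite construction}\label{sec:partite}

Next we prove Theorem \ref{thm:partite}. Let $D=q^m$ and let $a_j,c_j$ be as in Lemma \ref{lem:line}, for any choice of $k$ distinct elements $a_j\in\F_q$. Put $K=\binom{m}{k-2}$ and $\tau=\lfloor K/2\rfloor$. Note that $K=|B|\le D$. Let $Y,T_0,\ldots,T_{k-1}$ be subsets of $\F_q^m$, each of size $\tau$. We will specify $T_0$ below, and the others are arbitrary.

Start with the vertices $(i,j,x)$, where $0\le i,j\le k-1$ and $x\in\F_q^m$. We view these as a $k\times k$ array of \emph{cells}, each a copy of $\F_q^m$. For every $i$, delete the vertices $(i,0,x)$ with $x\in T_i$. The edges of $H$ are of two kinds.
\begin{itemize}
\item \emph{Row edges.} For each $i$ and all $x,y\in\F_q^m$ take $\set{(i,j,x+a_jy):0\le j\le k-1}$, unless this set contains a deleted vertex.
\item \emph{Column edges.} For each $j\ge1$, $x\in\F_q^m$ and $y\in Y$ take $\set{(i,j,x+a_iy):0\le i\le k-1}$.
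\end{itemize}
Two vertices of an edge determine its row or column, and then they determine $x$ and $y$. So $H$ is linear. Grouping the cells by the residue of $i+j$ modulo $k$ shows that $H$ is $k$-partite, with $kD-\tau$ vertices in each part.

A surviving vertex $(i,0,x)$ lies in $D$ row edges and in no column edge. A vertex $(i,j,x)$ with $j\ge1$ loses exactly one of its $D$ row edges for each element of $T_i$, and it lies in exactly one column edge for each element of $Y$. Its degree is $D-\tau+\tau=D$. Thus $H$ is $D$-regular.

Give $(i,j,x)$ the label $c_ic_j\psi(x)$. By Lemma \ref{lem:line} the labels sum to zero on every row edge and every column edge. The total of all the labels is
\[
\sigma-c_0^2\sum_{x\in T_0}\psi(x),
\]
where $\sigma$ does not depend on $T_0$. As $T_0$ runs over the $\tau$-subsets of $B$, this total takes $\binom K\tau\ge2^K/(K+1)$ different values. All labels lie in a fixed set of at most $k^2D$ vectors. By Lemmas \ref{lem:sum} and \ref{lem:count}, some choice of $T_0$ gives
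\[
u(H)\ge\frac{K-\log_2(K+1)}{\log_2(k^2D+1)}=\Omega(m^{k-3})=\Omega\brac{(\log D)^{k-3}}.
\]
This proves Theorem \ref{thm:partite}.

\subsection{Steiner systems}\label{sec:steiner}

When $k$ is a prime power, our examples can be made to cover almost every pair of vertices.

\begin{corollary}
Fix a prime power $k\ge4$. For infinitely many $n$ there is a regular linear $k$-graph $H$ on $n$ vertices such that all but $O(n^{5/3})$ pairs of vertices lie in an edge and $u(H)=\Omega\brac{(\log n)^{k-3}}$.
\end{corollary}
\begin{proof}
Let $G$ consist of the affine lines of $\F_k^m$, so that $N=k^m$ and $t=(N-1)/(k-1)$. The roots of $X^k-X$ are all the elements of $\F_k$, so \eqref{eq:ones} with $q=k$ shows that $K\ge\binom{m}{k-2}$ as before. Apply Theorem \ref{thm:transfer} with $D=Ct^3$, which is a multiple of $k$. Then $u(H)=\Omega(m^{k-3})$ and
\[
(k-1)D<n<(k-1)D\cdot\frac{N}{N-1},
\]
where the first inequality holds because $H$ is linear. Hence $n=\Theta(N^3)$, and the proportion of pairs that lie in an edge is $(k-1)D/(n-1)>1-1/N$.
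\end{proof}

Theorem \ref{thm:transfer} can also be read in reverse, as turning matching theorems into rank bounds.

\begin{corollary}\label{cor:rank}
Fix $k\ge3$ and a prime $p$ dividing $k$. Suppose that $g$ is a nondecreasing function such that $u(H)\le g(D)n/D$ for every $D$-regular linear $k$-graph $H$ on $n$ vertices. Then the incidence matrix of every Steiner system $S(2,k,N)$ has rank at least $N-k\,g(CN^3)\log_2(N+1)$ over $\F_p$.
\end{corollary}
\begin{proof}
The system is $t$-regular with $t=(N-1)/(k-1)$, and $N/t\le k$ because $N\ge k$. Theorem \ref{thm:transfer} with $D=Ct^3\le CN^3$ gives
\[
\frac{K}{\log_2(N+1)}\le u(H)\le g(D)\,\frac Nt\le k\,g(CN^3).\qedhere
\]
\end{proof}

\section{Summary}
For each $k\ge4$, neither $u(H)=O(n/D)$ for regular linear $k$-graphs nor $\chi'(H)\le D+O(1)$ for linear $k$-graphs is true. Our bounds give nothing new for $k=3$, where both statements may well hold. We also have not found the true order of the error terms for $k\ge4$, and it is natural to ask whether $(n/D)(\log D)^{k-3}$ is the right answer for matchings. By Corollary \ref{cor:rank}, any upper bound of the form $(n/D)(\log D)^{O(1)}$ would imply that every $S(2,k,N)$ has $p$-rank $N-(\log N)^{O(1)}$ for $p$ dividing $k$, a statement in the spirit of Hamada's conjecture \cite{H}. Kothari and Manohar \cite{KoM} proved such a rank bound for $k=4$, and we do not know of one for general $k$.

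\end{document}
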